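\documentclass[10pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,cite}

\newtheorem{theorem}{\textbf{Theorem}}[section]
\newtheorem{lemma}{\textbf{Lemma}}[section]
\newtheorem{proposition}{\textbf{Proposition}}[section]
\newtheorem{corollary}{\textbf{Corollary}}[section]
\newtheorem{remark}{\textbf{Remark}}[section]
\newtheorem{definition}{\textbf{Definition}}[section]
\numberwithin{equation}{section}
\allowdisplaybreaks[4]

\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T^3}
\newcommand{\So}{\mathcal S_0}
\newcommand{\E}{\mathcal E}
\newcommand{\PP}{\mathcal P}
\newcommand{\RR}{\mathcal R}
\newcommand{\NN}{\mathcal N}
\newcommand{\GG}{\mathcal G}
\newcommand{\Y}{\mathcal Y}
\newcommand{\A}{\mathcal A}
\newcommand{\CC}{\mathsf C}
\newcommand{\p}{\partial}
\newcommand{\bu}{\bar u}
\newcommand{\bQ}{\bar Q}
\newcommand{\bH}{\bar H}
\newcommand{\eps}{\varepsilon}
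\newcommand{\step}[1]{\medskip\noindent\textbf{Step #1}.}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title{Generic Non-existence for the Three Dimensional Beris--Edwards System with General Landau--de Gennes Free Energy}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the co-rotational Beris--Edwards system for nematic liquid crystal flows on the three dimensional torus, with four elastic constants $L_1,\dots,L_4$. When $L_4\neq0$, the equation for the $Q$-tensor is parabolic only on a bounded set of tensors. In two dimensions, Liu, Wu and Xu obtained global weak solutions for all finite-energy data with $\|Q_0\|_{L^\infty}$ small, and asked whether this remains true in three dimensions. We show that their existence theorem extends if and only if $L_2+L_3=0$. If $L_2+L_3\neq0$, then for every smooth $Q_0\not\equiv0$, however small, and for a residual set of initial velocities in $L^2$, there is no uniformly parabolic weak solution on any time interval. For $L_4=0$ it follows that, generically, every weak solution becomes unbounded instantly. The proof uses a steady Beltrami flow, contained in the initial velocity, as a control that amplifies $|Q|$ on successively smaller scales.
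\end{abstract}

\section{Introduction}

In the Landau--de Gennes theory, a nematic liquid crystal is described by a field $Q$ with values in the space $\So$ of symmetric traceless $3\times3$ matrices. On the torus $\T=\R^3/\mathbb Z^3$ its free energy is
\begin{equation}\label{energy}
\E(Q)=\int_{\T}\big(W(Q,\nabla Q)+F(Q)\big)\,dx,
\end{equation}
where, with summation over repeated indices,
\begin{equation}\label{W}
W=L_1|\nabla Q|^2+L_2\p_jQ_{ik}\p_kQ_{ij}+L_3\p_jQ_{ij}\p_kQ_{ik}+L_4Q_{lk}\p_kQ_{ij}\p_lQ_{ij}.
\end{equation}
The bulk potential $F$ may be any smooth function on $\So$. The standard example is
\begin{equation}\label{quartic}
F(Q)=\frac a2|Q|^2-\frac b3\tr(Q^3)+\frac c4|Q|^4,\qquad c>0.
\end{equation}
The cubic term in \eqref{W} is what allows unequal splay and bend constants in the Oseen--Frank limit. It also makes $\E$ unbounded from below \cite{BM}.

The co-rotational Beris--Edwards system \cite{BE} couples $Q$ to an incompressible velocity field $u$:
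\begin{align}
\p_tu+u\cdot\nabla u-\nu\Delta u+\nabla P&=\nabla\cdot(\sigma^a+\sigma^s),\qquad \nabla\cdot u=0,\label{NS}\\
\p_tQ+u\cdot\nabla Q+[Q,\omega(u)]&=H,\label{Qeq}\\
(u,Q)|_{t=0}&=(u_0,Q_0).\label{IC}
\end{align}
Here $[A,B]=AB-BA$ and $\omega(u)=\frac12(\nabla u-\nabla u^T)$. The molecular field $H=H(Q)$ takes values in $\So$ and is defined by
\begin{equation}\label{Hdef}
\int H:\psi\,dx=-\E'(Q)[\psi]\qquad\text{for all smooth $\So$-valued }\psi .
\end{equation}
The two stresses are
\begin{equation}\label{stress}
\sigma^a=[Q,H],\qquad \sigma^s_{ij}=-\p_iQ:\frac{\p W}{\p(\p_jQ)}.
\end{equation}

We write $L_{23}=L_2+L_3$ and assume throughout that
\begin{equation}\label{kappa}
\nu>0,\qquad \kappa:=L_1+\tfrac23\min\{L_{23},0\}>0.
\end{equation}
For a unit vector $\xi$, the principal symbol of $-\frac12H$ is the quadratic form
\[
X\longmapsto (L_1+L_4\,\xi\cdot Q\xi)|X|^2+L_{23}|X\xi|^2,\qquad X\in\So,
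\]
and the ratio $|X\xi|^2/|X|^2$ ranges over $[0,\frac23]$. Hence \eqref{Qeq} is parabolic exactly when $Q$ lies in
\begin{equation}\label{Pdef}
\PP=\{Q\in\So:\ \kappa I+L_4Q\ \text{is positive definite}\}.
\end{equation}
This is an open, convex, rotation invariant neighborhood of $0$. It is bounded if $L_4\neq0$, and equals $\So$ if $L_4=0$. Outside its closure, \eqref{Qeq} is backward parabolic in some direction.

\begin{definition}\label{def}
Let $u_0\in L^2_\sigma(\T)$ and $Q_0\in H^1\cap L^\infty(\T,\So)$. A weak solution on $[0,T]$ is a pair $(u,Q)$ with
\[
u\in L^\infty(0,T;L^2_\sigma)\cap L^2(0,T;H^1),\quad Q\in L^\infty(0,T;H^1\cap L^\infty),\quad H(Q)\in L^2(0,T;L^2),
\]
which satisfies \eqref{NS}--\eqref{IC} in the sense of distributions, with divergence-free test fields in \eqref{NS}, and for a.e.\ $t\in(0,T)$ obeys
\begin{equation}\label{EI}
\frac12\|u(t)\|_{L^2}^2+\E(Q(t))+\int_0^t\big(\nu\|\nabla u\|_{L^2}^2+\|H\|_{L^2}^2\big)ds\le\frac12\|u_0\|_{L^2}^2+\E(Q_0).
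\end{equation}
It is called $K$-valued if $Q\in K$ a.e., and uniformly parabolic if it is $K$-valued for some compact set $K\subset\PP$.
\end{definition}

For $2\times2$ tensors on $\mathbb T^2$, Liu, Wu and Xu \cite{LWX} proved the following. If $\|Q_0\|_{L^\infty}$ is below an explicit small threshold and $a$ is not too negative, then for every $u_0\in L^2_\sigma$ there is a global weak solution, and it stays below that threshold. In particular it is uniformly parabolic. At the end of their paper they ask whether this existence result extends to three dimensions. Our main theorem gives a negative answer, already for local existence.

\begin{theorem}\label{main}
Assume \eqref{kappa} and $L_2+L_3\neq0$. Let $Q_0\in C^\infty(\T,\So)$ be not identically zero, and let $0\le s<\frac12$.

(1) For every compact set $K\subset\PP$ and every $T>0$, there is an open dense subset of $H^s_\sigma(\T)$ such that, for $u_0$ in this subset, problem \eqref{NS}--\eqref{IC} has no $K$-valued weak solution on $[0,T]$. In particular, this happens for some smooth $u_0$ of arbitrarily small $H^s$-norm.

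(2) For $u_0$ in a residual subset of $H^s_\sigma(\T)$, problem \eqref{NS}--\eqref{IC} has no uniformly parabolic weak solution on $[0,T]$, for any $T>0$.
\end{theorem}

The condition $L_2+L_3\ne0$ is necessary.

\begin{theorem}\label{positive}
Assume \eqref{kappa} and $L_2+L_3=0$. There is an absolute constant $c_0>0$ with the following property. Let $\eta>0$ satisfy $L_4^2\eta\le c_0L_1^2$ and
\begin{equation}\label{bulkcond}
F'(Q):Q\ge0\qquad\text{whenever }|Q|^2=\eta .
\end{equation}
Then for all $u_0\in L^2_\sigma(\T)$ and $Q_0\in H^1(\T,\So)$ with $\|Q_0\|_{L^\infty}\le\sqrt\eta$, there is a global, uniformly parabolic weak solution. It satisfies $|Q|\le\sqrt\eta$ a.e.\ and $Q\in L^2(0,T;H^2)$ for all $T>0$.
\end{theorem}

For the potential \eqref{quartic}, condition \eqref{bulkcond} reads $a-|b|\sqrt{\eta/6}+c\eta\ge0$. This is the counterpart of the assumption $a\ge-c\eta$ in \cite{LWX}.

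Theorem \ref{main} also applies to models without the cubic term. For these, Definition \ref{def} makes sense without the requirement $Q\in L^\infty$, and global solutions are obtained by the usual approximation methods (see \cite{HD} for the quartic potential in $\R^3$).

\begin{corollary}\label{cor}
Assume \eqref{kappa}, $L_4=0$ and $L_2+L_3\neq0$, and let $Q_0\not\equiv0$ be smooth. For $u_0$ in a residual subset of $L^2_\sigma(\T)$, the following holds for every $T>0$ and every weak solution satisfying \eqref{EI}.

(1) If $F$ is the quartic potential \eqref{quartic}, then $\|Q\|_{L^\infty(\T\times(0,T))}=\infty$.

(2) If $F$ is the singular potential of Ball and Majumdar \cite{BM}, then the essential infimum over $\T\times(0,T)$ of the least eigenvalue of $Q$ is $-\frac13$.
\end{corollary}

\begin{remark}
(1) Theorem \ref{main} imposes no condition on $F$, on the size of $\nu$, or on the sign and size of $L_2+L_3$. The exponent $s=\frac12$ is the scaling-critical one.

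(2) When $L_4\neq0$, we do not exclude distributional solutions whose values approach or cross $\p\PP$. The smooth velocity in Theorem \ref{main}(1) depends on $K$. A smooth solution with this datum must leave $K$ or become singular by time $T$, and we do not decide which happens first. Only the co-rotational system is considered, as in \cite{LWX}.
\end{remark}

We now recall the related literature. For the one-constant energy, global weak solutions were constructed in \cite{PZ11,PZ12,ADL}; see also \cite{ZSX}. In the co-rotational case that model has strong pointwise bounds. The norm $|Q|$ obeys a maximum principle \cite{GR,DHW}, suitable ranges of eigenvalues are preserved \cite{WXZ,CXZ}, and solutions with the singular potential are strictly physical \cite{W,DHW}. For $L_2+L_3\neq0$ and $L_4=0$, global weak solutions and local strong solutions were obtained in \cite{HD} and \cite{LW}, respectively, and the gradient flow with the singular potential is studied in \cite{LX}. For $L_4\neq0$, Iyer, Xu and Zarnescu \cite{IXZ} proved global existence for small data and blow-up for large data in the two dimensional gradient flow. Feng, Hong and Mei \cite{FHM} constructed local strong solutions in three dimensions after replacing the cubic term by a coercive quartic one. We know of no earlier non-existence result that starts from small $Q_0$. Theorem \ref{positive} is proved by the method of \cite{IXZ,LWX}; the new ideas are in Theorem \ref{main}.

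It is classical that non-diagonal parabolic systems violate the maximum principle \cite{KM}. For constant coefficients, however, the supremum increases only by a bounded factor. To leave every compact subset of $\PP$, the violation has to be repeated many times, each time on a smaller scale. Vorticity can prepare each repetition by rotating $Q$. The difficulty is that the velocity is not forced, its small scales are damped by viscosity, and $Q$ acts back on it.

We first study plane waves in a time-dependent linear strain, and regard the strain as a control. By amplifying the wave for a short time we can rotate $Q$. By rapidly reversing its sign, as in a spin echo \cite{Ha}, we can decouple it from $Q$. A commutator of rotations followed by diffusion then increases $|Q|$ at a chosen point by a definite amount. This step uses that $Q^2$ is never a multiple of the identity for $Q\in\So\setminus\{0\}$, which is false for $2\times2$ tensors. Next we show that any strain history is approximately realized along a streamline of a periodic Beltrami field, and we place the wave near such streamlines. The resulting approximate solutions have errors that are small only on average. A relative energy estimate, independent of the size of the domain and of $\|u\|_{L^\infty}$, nevertheless forces every $K$-valued weak solution to follow them out of $K$.

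Several ingredients have a long history. Plane waves in linear flows go back to Kelvin; see \cite{CC}, and \cite{LH} for their localization along trajectories. The flexibility of Beltrami fields is exploited in \cite{EP,ELP}; see also \cite{Hu} on Lagrangian realization problems. Commutators of controls were used for forced fluid equations in \cite{AS}. For the relative energy method see \cite{Da}, and \cite{EL} for its use in liquid crystals.

The plan of the paper is as follows. Section 2 fixes notation and collects two lemmas. Section 3 contains the relative energy estimate. The control problem is solved in Section 4, and the approximate solutions are built in Section 5. The main results are proved in Section 6. The computations for plane waves are given in the Appendix.

\section{Preliminaries}

\subsection{Notation and conventions}

We write $(\nabla u)_{ij}=\p_ju_i$, $(\nabla\cdot\sigma)_i=\p_j\sigma_{ij}$ and $(d\otimes e)_{ij}=d_ie_j$. The symbol $M^\circ$ denotes the orthogonal projection of a matrix $M$ onto $\So$, and $J$ is the matrix with $Jx=e_1\times x$. The norm of $L^2$ is $\|\cdot\|$, and a subscript $\sigma$ indicates divergence-free fields.

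A \emph{box} is a flat torus whose three sides have arbitrary lengths $\ge1$. If $(u,Q)$ is a weak solution on $\T$ and $0<\eps\le1$, then
\begin{equation}\label{scaling}
\big(\eps u(x_0+\eps x,\eps^2t),\ Q(x_0+\eps x,\eps^2t)\big)
\end{equation}
is a weak solution on the box $\eps^{-1}\T$, with bulk potential $\eps^2F$.

Let $(\bu,\bQ,\bar P)$ be smooth with $\nabla\cdot\bu=0$. We mark by a bar all quantities computed from these fields. Their \emph{residuals} are
\begin{align*}
f&=\p_t\bu+\bu\cdot\nabla\bu-\nu\Delta\bu+\nabla\bar P-\nabla\cdot(\bar\sigma^a+\bar\sigma^s),\\
g&=\p_t\bQ+\bu\cdot\nabla\bQ+[\bQ,\bar\omega]-\bH .
\end{align*}
We measure their size by
\[
\NN(\bu,\bQ)=\sup_t\big(\|\nabla\bu\|_{L^\infty}+\|\bQ\|_{W^{2,\infty}}+\|\p_t\bQ+\bu\cdot\nabla\bQ\|_{W^{1,\infty}}\big).
\]
It is important that $\NN$ contains neither $\|\bu\|_{L^\infty}$ nor $\|\p_t\bQ\|_{L^\infty}$.

\subsection{Auxiliary lemmas}

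\begin{lemma}\label{basic}
The following holds on every box.

(1) If $\phi\in H^1$ is divergence-free, then $\sigma^a:\nabla\phi=H:[Q,\omega(\phi)]$. If $Q$ is smooth, then also
\begin{equation}\label{ericksen}
\int\sigma^s:\nabla\phi\,dx=-\E'(Q)[\phi\cdot\nabla Q]=\int H:(\phi\cdot\nabla Q)\,dx .
\end{equation}

(2) For every compact set $K\subset\PP$ there is $c_K>0$, independent of the box, such that
\begin{equation}\label{coercive}
\int W(Q,\nabla q)\,dx\ge c_K\|\nabla q\|^2
\end{equation}
for all measurable $K$-valued $Q$ and all $\So$-valued $q\in H^1$.
\end{lemma}

\begin{proof}
The first identity holds because $[Q,H]$ is skew-symmetric and the trace is cyclic. For \eqref{ericksen}, the integrand of $\E'(Q)[\phi\cdot\nabla Q]$ is $\phi\cdot\nabla(W+F)-\sigma^s:\nabla\phi$.

For (2), integration by parts shows that the terms with $L_2$ and $L_3$ contribute $L_{23}\|\nabla\cdot q\|^2$. Since $|X\xi|^2\le\frac23|X|^2|\xi|^2$ on $\So$, Parseval's identity gives $\|\nabla\cdot q\|^2\le\frac23\|\nabla q\|^2$. Therefore
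\[
\int W(Q,\nabla q)\,dx\ge\int(\kappa\delta_{kl}+L_4Q_{kl})\,\p_kq:\p_lq\,dx .\qedhere
\]
\end{proof}

We shall use the following standard facts on quasilinear parabolic systems; see \cite{Am} and \cite[Chapter VII]{LSU}.

\begin{lemma}\label{parabolic}
Consider a periodic system $\p_t\mathbf z=M^{kl}(\mathbf z)\p_k\p_l\mathbf z+\mathbf n(x,t,\mathbf z,\nabla\mathbf z)$ with smooth coefficients, where $\mathbf n$ is a polynomial of degree at most two in $\nabla\mathbf z$. Suppose that for $\mathbf z$ in an open set $O$ and $\xi\neq0$, all eigenvalues of $M^{kl}(\mathbf z)\xi_k\xi_l$ have positive real part.

(1) Smooth data with values in a compact set $K\subset O$ have a unique local smooth solution. For a given system, the existence time and each $C^m$-norm of the solution are controlled by $K$ and by finitely many $C^j$-norms of the data, independently of the period.

(2) The solution can be continued as long as it stays in a compact subset of $O$ and is bounded in a space-time H\"older norm.
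\end{lemma}

Part (1) is Schauder theory on the whole space. For part (2), the H\"older bound gives $\|\nabla\mathbf z\|_{L^{2p}}^2\le\epsilon\|\nabla^2\mathbf z\|_{L^p}+C_\epsilon$ for every $\epsilon>0$. The $L^p$-estimates for systems with continuous coefficients therefore close for all $p<\infty$, and Schauder estimates give the higher norms.

\section{Relative Energy Estimate}

In this section we compare a uniformly parabolic weak solution with an arbitrary smooth pair. The latter need not take values in $\PP$.

\begin{proposition}\label{relative}
Let $K\subset\PP$ be compact. On some box, let $(u,Q)$ be a $K$-valued weak solution, and let $(\bu,\bQ,\bar P)$ be smooth with $\nabla\cdot\bu=0$ and $\NN(\bu,\bQ)\le B$. Put $w=u-\bu$ and $q=Q-\bQ$. Then for a.e.\ $t$,
\begin{equation}\label{RE}
\|w(t)\|^2+\|q(t)\|_{H^1}^2\le Ce^{Ct}\Big(\|w(0)\|^2+\|q(0)\|_{H^1}^2+\int_0^t\big(\|f\|^2+\|g\|^2\big)ds\Big).
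\end{equation}
The constant $C$ depends only on $K$, $B$, $\nu$, the $L_i$, and an upper bound for the $C^3$-norm of $F$ on a ball determined by $K$ and $B$. It does not depend on the box.
\end{proposition}

\begin{proof}
Put $h=H-\bH$ and $\dot Q=\p_t\bQ+\bu\cdot\nabla\bQ=\bH-[\bQ,\bar\omega]+g$. Define
\[
\Y_0=\frac12\|w\|^2+\E(Q)-\E(\bQ)+\int\bH:q,\qquad \GG(Q)=\int\sigma^s(Q):\nabla\bu .
\]

\step1 The evolution of $\Y_0$.

\smallskip
We have $\Y_0=\frac12\|u\|^2+\E(Q)+\Y_1+\Y_2$, where
\[
\Y_1=\frac12\|\bu\|^2-\int u\cdot\bu,\qquad \Y_2=\int\bH:q-\E(\bQ).
\]
Test \eqref{NS} with $\bu$, and test the equation defining $f$ with $w$. By Lemma \ref{basic}(1),
\begin{align}
\Y_1'={}&-\int w\cdot(w\cdot\nabla\bu)+\nu\int\nabla(u+w):\nabla\bu-\int f\cdot w\nonumber\\
&+\int\bH:\big([\bQ,\omega(w)]+w\cdot\nabla\bQ\big)+\int H:[Q,\bar\omega]+\GG(Q).\label{Y1}
\end{align}
Testing \eqref{Qeq} with $\bH$ gives
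\begin{equation}\label{Y2}
\Y_2'=-\E''(\bQ)[q,\p_t\bQ]+\int\bH:\big(H-u\cdot\nabla Q-[Q,\omega(u)]\big).
\end{equation}
By \eqref{ericksen}, $\GG(\tilde Q)=-\E'(\tilde Q)[\bu\cdot\nabla\tilde Q]$ for every smooth $\tilde Q$. Differentiating this identity at $\bQ$, and using density, we get
\[
\E''(\bQ)[q,\bu\cdot\nabla\bQ]=-\GG'(\bQ)[q]+\int\bH:(\bu\cdot\nabla q).
\]
Introduce the two Taylor remainders
\begin{align*}
I_1&=\E'(Q)[\dot Q]-\E'(\bQ)[\dot Q]-\E''(\bQ)[q,\dot Q],\\
I_2&=\GG(Q)-\GG(\bQ)-\GG'(\bQ)[q].
\end{align*}
Since $\p_t\bQ=\dot Q-\bu\cdot\nabla\bQ$, it follows from \eqref{Hdef} that
\begin{equation}\label{Y3}
-\E''(\bQ)[q,\p_t\bQ]=\int h:\big(\bH-[\bQ,\bar\omega]+g\big)+I_1-\GG'(\bQ)[q]+\int\bH:(\bu\cdot\nabla q).
\end{equation}
Insert \eqref{Y3} in \eqref{Y2}, and add the time integrals of \eqref{Y1} and \eqref{Y2} to \eqref{EI}. Using $\GG(\bQ)=\int\bH:(\bu\cdot\nabla\bQ)$, we obtain for a.e.\ $t$
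\begin{equation}\label{Y0}
\Y_0(t)+\int_0^t\big(\nu\|\nabla w\|^2+\|h\|^2\big)ds\le\Y_0(0)+\int_0^t(I_1+I_2+I_3)\,ds,
\end{equation}
where
\[
I_3=-\int w\cdot(w\cdot\nabla\bu+f)+\int h:\big(g+[q,\bar\omega]\big)-\int\bH:\big(w\cdot\nabla q+[q,\omega(w)]\big).
\]

\step2 Closing the estimate.

\smallskip
Both $W$ and $\sigma^s$ are affine in $Q$ and quadratic in $\nabla Q$, and $q$ is bounded. Hence $|I_1|+|I_2|\le C\|q\|_{H^1}^2$. Next, $q$ solves
\[
\p_tq+u\cdot\nabla q+[q,\omega(u)]=h-g-w\cdot\nabla\bQ-[\bQ,\omega(w)].
\]
We may test this with $q$, because $\p_tq\in L^2(0,T;L^{3/2})$ and $q$ is bounded. The transport and rotation terms on the left drop out, so
\begin{equation}\label{qL2}
\frac{d}{dt}\|q\|^2\le C\|q\|\big(\|h\|+\|g\|+\|w\|+\|\nabla w\|\big).
\end{equation}
Finally, expanding the cubic term gives
\[
\E(Q)-\E(\bQ)+\int\bH:q=\int W(Q,\nabla q)+2L_4\int q_{kl}\,\p_kq:\p_l\bQ+O(\|q\|^2).
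\]
By \eqref{coercive}, if $C_1$ is large enough, then $\Y=\Y_0+C_1\|q\|^2$ is comparable to $\|w\|^2+\|q\|_{H^1}^2$ and is at least $\frac12\|w\|^2$. Combining \eqref{Y0} and \eqref{qL2}, and absorbing $\|h\|$ and $\|\nabla w\|$ by Young's inequality, we find
\begin{equation}\label{gronwall}
\Y(t)\le\Y(0)+C\int_0^t\big(\Y+\|f\|^2+\|g\|^2\big)ds .
\end{equation}
Gronwall's lemma now yields \eqref{RE}.
\end{proof}

\begin{remark}\label{variants}
We need two variants of \eqref{RE} for smooth $(u,Q)$.

(1) Suppose that a term $\CC(t)u$, with $\CC(t)$ a matrix, is added to the left-hand side of \eqref{NS}, and $\CC(t)\bu$ is added to $f$. The only change in \eqref{Y0} is the extra term $-\int w\cdot\CC w$ in $I_3$. Thus \eqref{RE} holds with the additional factor $\exp(2\int_0^t|\CC|)$.

(2) The functional $\Y$ is even in $w$. Therefore \eqref{gronwall} and \eqref{RE} hold with the same constants if, at finitely many times, both $u$ and $\bu$ are replaced by their negatives.
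\end{remark}

\section{Analysis of a Reduced Control System}

In this section and the next we take $F=0$. We consider fields of one variable $\theta\in\R/2\pi\mathbb Z$ and of a time $\tau$. The velocity $v$ takes values in the plane $e_1^\perp$ and has mean zero. With $\theta$ in the role of $x_1$, we have (see the Appendix)
\begin{align}
\omega(v)&=\tfrac12(v_\theta\otimes e_1-e_1\otimes v_\theta),\nonumber\\
H(Q)&=2\big(\A(Q)Q_\theta\big)_\theta-L_4|Q_\theta|^2(e_1\otimes e_1)^\circ,\label{H1}\\
\A(Q)X&=(L_1+L_4Q_{11})X+L_{23}(Xe_1\otimes e_1)^\circ .\nonumber
\end{align}
The operator $\A(Q)$ is symmetric on $\So$, and positive definite for $Q\in\PP$. Given a smooth family $\CC(\tau)$ of linear maps of $e_1^\perp$, we study
\begin{equation}\label{red}
v_\tau+\CC(\tau)v=\nu v_{\theta\theta}+\big([Q,H]e_1\big)_\theta,\qquad Q_\tau+[Q,\omega(v)]=H .
\end{equation}
For $\CC=0$ this is \eqref{NS}--\eqref{Qeq} for fields that depend on $x_1$ only. A \emph{control} on $[0,T]$ is a smooth family of \emph{symmetric} maps $\CC(\tau)$ that vanishes near $\tau=0$ and $\tau=T$. Let $v^\circ(\theta)=e_2\cos\theta+e_3\sin\theta$.

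\begin{proposition}\label{escape}
Assume $L_{23}\neq0$. Let $K\subset\PP$ be compact and $Q_*\in K\setminus\{0\}$. Then there are $T>0$, a control on $[0,T]$, and a smooth $\PP$-valued solution of \eqref{red} with initial value $(v^\circ,Q_*)$, such that $Q(\theta,T)\notin K$ for some $\theta$.
\end{proposition}

\subsection{Existence and stability}

\begin{lemma}\label{stab}
Let $\CC$ be smooth on $[0,T]$, not necessarily symmetric. On a circle of length at least $2\pi$, let $(\bar v,\bQ)$ be smooth, with $\NN(\bar v,\bQ)\le B$ and with $\bQ$ in a compact set $K'\subset\PP$. Let $f,g$ be its residuals in \eqref{red}. For smooth data $(v_0,Q_0)$ put
\[
d=\|v_0-\bar v(0)\|^2+\|Q_0-\bQ(0)\|_{H^1}^2+\int_0^T\big(\|f\|^2+\|g\|^2\big)d\tau .
\]
There are $d_0,C>0$, depending only on $K'$ and on upper bounds for $B$, $T$ and $\int_0^T|\CC|$, such that if $d\le d_0$, then \eqref{red} has a smooth $\PP$-valued solution on $[0,T]$ with these data, and
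\[
\sup_{[0,T]}\big(\|v-\bar v\|^2+\|Q-\bQ\|_{H^1}^2\big)\le Cd .
\]
\end{lemma}

\begin{proof}
Write $v=\psi_\theta$, and solve $\psi_\tau+\CC\psi=\nu\psi_{\theta\theta}+[Q,H]e_1$ in place of the first equation. Define $\mathcal B(Q):e_1^\perp\to\So$ by $\mathcal B(Q)z=\frac12[Q,z\otimes e_1-e_1\otimes z]$. Its adjoint is $H\mapsto[Q,H]e_1$. So $(\psi,Q)$ solves a second order system whose principal matrix is
\[
\begin{pmatrix}\nu I&\mathcal B^T\\-\mathcal B&I\end{pmatrix}\begin{pmatrix}I&0\\0&2\A\end{pmatrix}.
\]
The first factor has positive definite symmetric part. The second is symmetric, and positive definite for $Q\in\PP$. Hence all eigenvalues of the product have positive real part, and Lemma \ref{parabolic} applies.

As long as $Q$ stays in a compact subset of $\PP$, the identity
\[
\frac d{d\tau}\Big(\frac12\|v\|^2+\E(Q)\Big)+\nu\|v_\theta\|^2+\|H\|^2=-\int v\cdot\CC v
\]
bounds $(\psi,Q)$ in $L^\infty_\tau H^1_\theta\cap H^1_\tau L^2_\theta$, and so in a H\"older norm. The solution can therefore be continued.

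Fix a compact neighborhood $K''\subset\PP$ of $K'$. While $Q\in K''$, the asserted estimate follows from Proposition \ref{relative} and Remark \ref{variants}(1). The embedding $H^1\subset L^\infty$ has a constant independent of the length of the circle. Thus, if $d_0$ is small, $Q$ never reaches $\p K''$.
\end{proof}

\subsection{Operations on reachable states}

A \emph{state} is a smooth pair $(v,Q)$ on $\R/2\pi\mathbb Z$, with $v$ of mean zero and $Q$ taking values in $\PP$. Consider all terminal values of smooth $\PP$-valued solutions of \eqref{red} that start from $(v^\circ,Q_*)$, for all $T>0$ and all controls. Let $\RR$ be their closure, within the set of states, in the norm of $L^2\times H^1$. Then $(v^\circ,Q_*)\in\RR$. Controls can be concatenated, so by Lemma \ref{stab} every controlled solution that starts in $\RR$ also ends in $\RR$.

\begin{lemma}\label{ops}
Let $(v,Q)\in\RR$, and let $G$ be a linear map of $e_1^\perp$.

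(1) If $\det G>0$, then $(Gv,Q)\in\RR$.

(2) If $\det G\ge0$, then $\big(v,\ e^{\omega(Gv)}Qe^{-\omega(Gv)}\big)\in\RR$.

(3) Let $\tilde Q$ be a smooth $\PP$-valued solution of $\tilde Q_\tau=H(\tilde Q)$ on $[0,T]$ with $\tilde Q(0)=Q$, and let $\tilde v(\tau)=e^{\nu\tau\p_\theta^2}v$. Then $(\tilde v(T),\tilde Q(T))\in\RR$.
\end{lemma}

\begin{proof}
(1) First let $G=e^S$ with $S$ symmetric. Let $\phi$ be smooth and nondecreasing on $[0,1]$, equal to $0$ near $0$ and to $1$ near $1$. On $[0,T]$ take
\[
\CC=-T^{-1}\phi'(\tau/T)S,\qquad \bar v=e^{\phi(\tau/T)S}v,\qquad \bQ=Q .
\]
Then $\bar v_\tau+\CC\bar v=0$. The residuals, $\NN(\bar v,\bQ)$ and $\int|\CC|$ all stay bounded as $T\to0$. So $d=O(T)$ in Lemma \ref{stab}, and $(e^Sv,Q)\in\RR$.

It remains to note that positive definite symmetric matrices generate $GL^+(2)$. The group they generate contains the rotation factor in the polar decomposition of a product of two of them. This rotation is nontrivial if the two matrices do not commute, and it depends continuously on them. Hence the group contains all rotations.

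\smallskip
(2) By (1) and the closedness of $\RR$, it suffices to treat $G=I$. Let $\Lambda$ be large. We multiply $v$ by $\Lambda$, solve \eqref{red} with $\CC=0$ for the time $1/\Lambda$, and then multiply the velocity by $1/\Lambda$. During the middle step we compare with
\[
\bar v=\Lambda e^{\nu\tau\p_\theta^2}v,\qquad \bQ=e^{\Lambda\tau\omega(v)}Qe^{-\Lambda\tau\omega(v)} .
\]
The residuals are
\[
f=-([\bQ,\bH]e_1)_\theta,\qquad g=[\bQ,\omega(\bar v-\Lambda v)]-\bH,
\]
and they are bounded uniformly in $\Lambda$.

Apply the scaling \eqref{scaling} with $\eps=\Lambda^{-1/2}$. The time interval becomes $[0,1]$, the circle has length $2\pi\Lambda^{1/2}$, $\NN$ is bounded, and the residuals are $O(\Lambda^{-1})$. Thus Lemma \ref{stab} applies with $d=O(\Lambda^{-3/2})$. In the original variables, the squared error in $L^2\times H^1$ at time $1/\Lambda$ is $O(\Lambda^{-1})$. The claim follows as $\Lambda\to\infty$.

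\smallskip
(3) Divide $[0,T]$ into $2n$ equal intervals. Solve \eqref{red} with $\CC=0$ on each of them, and reverse the sign of the velocity at the end of each. By (1) with $G=-I$, this procedure does not leave $\RR$.

Let $\varsigma(\tau)=1,-1,1,\dots$ on the successive intervals, and let $\rho(\tau)=\int_0^\tau\varsigma$. Then $|\rho|\le T/2n$ and $\rho(T)=0$. We compare with
\[
\bar v=\varsigma\Big(\tilde v+\rho\,\big([\tilde Q,H(\tilde Q)]e_1\big)_\theta\Big),\qquad \bQ=\tilde Q-\rho\,[\tilde Q,\omega(\tilde v)] .
\]
Since $\rho'=\varsigma$ and $\varsigma^2=1$, the terms containing $\rho'$ cancel the two coupling terms in \eqref{red}, up to errors $O(\rho)$. So on each interval the residuals are $O(1/n)$, and $\NN$ is bounded independently of $n$. By Remark \ref{variants}(2), the proof of Lemma \ref{stab} applies on the whole of $[0,T]$. Hence the terminal state converges to $(\tilde v(T),\tilde Q(T))$ as $n\to\infty$.
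\end{proof}

\subsection{Proof of Proposition \ref{escape}}

Suppose that the conclusion fails. Then $Q$ is $K$-valued for every $(v,Q)\in\RR$. Let
\[
\RR_0=\{Q:(v^\circ,Q)\in\RR\},\qquad m=\sup\{|Q(\theta)|:Q\in\RR_0,\ \theta\in\R\}.
\]
Thus $0<|Q_*|\le m<\infty$. Choose $Q_j\in\RR_0$ and $\theta_j$ such that $Q_j(\theta_j)\to Q^\sharp\in K$, with $|Q^\sharp|=m$. We shall find an element of $\RR_0$ whose norm exceeds $m$ somewhere.

\step1 Invariance properties of $\RR_0$.

\smallskip
The heat flow multiplies $v^\circ$ by a positive constant. By parts (3) and (1) of Lemma \ref{ops}, $\RR_0$ is therefore invariant under the flow $Q_\tau=H(Q)$.

Let $\mathfrak p=\{z\otimes e_1-e_1\otimes z:z\in e_1^\perp\}$. Its elements generate the rotations with axis perpendicular to $e_1$. Taking $G$ of rank one in Lemma \ref{ops}(2), we see that $\RR_0$ is invariant under pointwise conjugation by
\begin{equation}\label{conj}
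\exp\big(\sin(\theta-\theta_0)Y\big),\qquad Y\in\mathfrak p,\quad\theta_0\in\R .
\end{equation}

\step2 A profile for which $|Q|$ increases.

\smallskip
The matrix $(Q^\sharp)^2$ is not a multiple of the identity, since three real numbers of equal nonzero modulus cannot sum to zero. Hence there is a rotation $\hat R$ such that, for $\hat Q=\hat RQ^\sharp\hat R^T$, the vector $e_1$ is not an eigenvector of $\hat Q^2$. As $L_{23}\neq0$, we can choose a skew-symmetric matrix $Z$ with
\[
\gamma:=-4L_{23}\,e_1\cdot\hat Q^2Ze_1>0 .
\]
Suppose that a solution of $Q_s=H(Q)$, in variables $(y,s)$, has the initial expansion
\begin{equation}\label{jet}
Q(y,0)=\hat Q+y^2[Z,\hat Q]+O(y^3).
\end{equation}
Since $\hat Q:[Z,\hat Q]=0$, formula \eqref{H1} gives
\begin{equation}\label{gain}
\p_s|Q|^2(0,0)=8\,\hat Q:\A(\hat Q)[Z,\hat Q]=8L_{23}\,\hat Qe_1\cdot[Z,\hat Q]e_1=2\gamma .
\end{equation}

\step3 Producing this profile on a small scale.

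\smallskip
Every multiple of $J$ is a commutator of two elements of $\mathfrak p$. So we can write $Z=R_2[Y_1,Y_2]R_2^T$ with $Y_1,Y_2\in\mathfrak p$ and $R_2\in SO(3)$. Put $R_1=R_2^T\hat R$ and
\[
\Gamma(y)=e^{yY_1}e^{yY_2}e^{-yY_1}e^{-yY_2}=I+y^2[Y_1,Y_2]+O(y^3).
\]
By Euler angles, each $R_i$ is a product of three factors $e^Y$ with $Y\in\mathfrak p$. Let $R_i^j(\theta)$ be the same product with each $Y$ replaced by $\cos(\theta-\theta_j)Y$. For $M\ge1$ define
\[
R(\theta)=R_2^j(\theta)\,\Gamma\big(M\sin(\theta-\theta_j)\big)\,R_1^j(\theta).
\]
This is a product of matrices of the form \eqref{conj}, so $RQ_jR^T\in\RR_0$.

Regard $RQ_jR^T$ as a function of $y=M(\theta-\theta_j)$, and take $M=M_j\to\infty$ sufficiently fast. All derivatives of $\Gamma$ are bounded on $\R$, and the derivatives of $M\sin(y/M)$ are bounded by one. The $y$-derivatives of $Q_j$ and $R_i^j$ tend to zero uniformly. These functions of $y$ are therefore $K$-valued and bounded in every $C^l$, uniformly in $j$. Their second order Taylor polynomials at $y=0$ converge to that of \eqref{jet}.

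Let $Q^j(y,s)$ solve $Q_s=H(Q)$ with these data. By Lemma \ref{parabolic}(1), there are $s_0,C_0>0$, independent of $j$, such that $Q^j$ exists on $[0,s_0]$ and $|\p_s^2|Q^j|^2|\le2C_0$. By \eqref{gain}, for large $j$,
\[
|Q^j(0,s)|^2\ge|Q_j(\theta_j)|^2+\gamma s-C_0s^2,\qquad 0\le s\le s_0 .
\]
Take $s=\min\{s_0,\gamma/2C_0\}$. Then the right-hand side exceeds $m^2$ for large $j$. By Step 1 and the scale invariance of the flow, $\theta\mapsto Q^j(M_j(\theta-\theta_j),s)$ belongs to $\RR_0$. This contradicts the definition of $m$. \qed

\section{Construction of Approximate Solutions}

We now remove the control. Its role will be played by the strain of a steady Euler flow.

\begin{proposition}\label{approx}
Assume $L_{23}\neq0$ and $F=0$. Let $K\subset\PP$ be compact and $Q_*\in K\setminus\{0\}$. There are $T_1,B>0$ such that for every $\varrho>0$ there is a smooth triple $(\bu,\bQ,\bar P)$ on $\R^3\times[0,T_1]$ with the following properties. It equals $(0,Q_*,0)$ outside a compact set, $\nabla\cdot\bu=0$, $\bQ(\cdot,0)\equiv Q_*$, $\NN(\bu,\bQ)\le B$, and
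\begin{equation}\label{margin}
\int_0^{T_1}\!\!\int_{\R^3}\big(|f|^2+|g|^2\big)\,dxdt<\varrho\int_{\R^3}\dist\big(\bQ(x,T_1),K\big)^2dx .
\end{equation}
\end{proposition}

\subsection{Beltrami fields with prescribed strain}

For $\lambda>0$, let $\mathfrak B_\lambda$ be the real vector space of finite sums
\[
U(y)=\operatorname{Re}\sum_jb_je^{i\lambda\xi_j\cdot y},\qquad \xi_j\in\mathbb Q^3,\quad|\xi_j|=1,\quad i\xi_j\times b_j=b_j,
\]
that are invariant under the rotation by $\pi$ about the $e_1$-axis. Such a field is periodic with respect to a cubic lattice. It satisfies $\curl U=\lambda U$, and hence $\nabla\cdot U=0$ and $U\cdot\nabla U=\frac12\nabla|U|^2$.

By the symmetry, $U$ is tangent to the axis, and $\nabla U$ is block diagonal there. Thus
\begin{equation}\label{axis}
U(ze_1)=V(z)e_1,\qquad \nabla U(ze_1)=V'e_1\otimes e_1+\Big(S-\frac12V'I'+\frac\lambda2VJ\Big),
\end{equation}
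where $I'$ is the identity of $e_1^\perp$ and $S(z)$ is a symmetric traceless map of $e_1^\perp$.

\begin{lemma}\label{beltrami}
For all $\lambda>0$ and $z_*>0$, the pairs $(V,S)$ obtained from $U\in\mathfrak B_\lambda$ are dense in $C^1([0,z_*])\times C([0,z_*])$.
\end{lemma}

\begin{proof}
Identify $S$ with the complex function $S_{22}+iS_{23}$, and let $\mathfrak X$ be the closure of the set of pairs. Rational points are dense in the unit sphere. Hence $\mathfrak X$ contains the pairs coming from symmetrized waves with arbitrary unit vectors $\xi$, and it is invariant under all rotations about the axis. A rotation by the angle $\vartheta$ fixes $V$ and multiplies $S$ by $e^{2i\vartheta}$. Therefore $\mathfrak X=\mathfrak X_1\times\mathfrak X_2$, where $\mathfrak X_1$ is a real subspace and $\mathfrak X_2$ is a complex subspace.

Let $|\mu|<1$, $r=\sqrt{1-\mu^2}$ and $\zeta\in\mathbb C$. Take $\xi=(\mu,r,0)$ and $b=\zeta\,(ir,-i\mu,1)$. Averaging this wave with its rotation by $\pi$ changes neither $U_1$ nor the diagonal blocks of $\nabla U$ on the axis. With $E=\zeta e^{i\lambda\mu z}$ we find
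\[
V=-r\operatorname{Im}E,\qquad S=\frac{\lambda r}4\big((\mu-1)E+(\mu+1)\overline E\big).
\]
Taking $\zeta=1$ and $\zeta=i$, we see that $\mathfrak X_1$ contains $\cos\lambda\mu z$ and $\sin\lambda\mu z$, and that $\mathfrak X_2$ contains $e^{i\lambda\mu z}$, for all $|\mu|<1$. Differentiating in $\mu$ at $\mu=0$ shows that both spaces contain all polynomials. The Weierstrass theorem finishes the proof.
\end{proof}

\subsection{Plane waves along the axis}

Let $U\in\mathfrak B_\lambda$ satisfy $V>0$ on $[0,z_*]$. Follow the fluid particle $X(t)e_1$, where $X'=V(X)$ and $X(0)=0$, and put
\[
\mathbb A(t)=\nabla U(X(t)e_1),\qquad k(t)=\frac1{V(X(t))},\qquad \tau(t)=\int_0^tk^2 .
\]
Note that $d\tau=V^{-3}dz$ along the axis. Consider the plane wave
\begin{equation}\label{wave}
\tilde u(x,t)=k\,v(kx_1,\tau),\qquad \tilde Q(x,t)=Q(kx_1,\tau),
\end{equation}
superposed on the linear flow $\mathbb A(t)x$. With $D=\p_t+\mathbb Ax\cdot\nabla$, its equations of motion are
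\begin{equation}\label{kelvin}
\begin{aligned}
D\tilde u+\mathbb A\tilde u+\tilde u\cdot\nabla\tilde u-\nu\Delta\tilde u+\nabla\tilde P&=\nabla\cdot(\tilde\sigma^a+\tilde\sigma^s),\\
D\tilde Q+\tilde u\cdot\nabla\tilde Q+\big[\tilde Q,\omega(\tilde u)+\tfrac12(\mathbb A-\mathbb A^T)\big]&=H(\tilde Q).
\end{aligned}
\end{equation}
We show in the Appendix that \eqref{kelvin} holds, with a pressure of the form $\tilde P=k^2\pi(kx_1,\tau)$, provided that
\begin{equation}\label{red2}
v_\tau+\CC_1v=\nu v_{\theta\theta}+\big([Q,H]e_1\big)_\theta,\qquad Q_\tau+[Q,\omega(v)+\beta J]=H,
\end{equation}
where
\begin{equation}\label{C1}
\beta=\frac\lambda2V^3,\qquad \CC_1=V^2\Big(S-\frac32V'I'\Big)+\beta J .
\end{equation}

\begin{lemma}\label{realize}
Under the assumptions of Proposition \ref{approx}, there are $\lambda$, $U$ and $z_*$ as above, and a time $T_1$ with $X(T_1)<z_*$, such that \eqref{red2} has a smooth solution on $[0,T]$, $T=\tau(T_1)$. This solution starts from $(v^\circ,Q_*)$, and $Q(\theta,T)\notin K$ for some $\theta$.
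\end{lemma}

\begin{proof}
Let $\CC_0$ and $T$ be given by Proposition \ref{escape}, and extend $\CC_0$ by zero to $[0,T+1]$. Define
\[
V_0=\exp\Big(-\frac13\int_0^\tau\tr\CC_0\Big),\qquad S_0=V_0^{-2}\Big(\CC_0-\frac12(\tr\CC_0)I'\Big),\qquad z=\int_0^\tau V_0^3 .
\]
Regard $V_0$ and $S_0$ as functions of $z\in[0,z_*]$, where $z_*$ corresponds to $\tau=T+1$. Then $\CC_0=V_0^2(S_0-\frac32V_0'I')$.

By Lemma \ref{beltrami}, we can let $\lambda\to0$ and choose $U\in\mathfrak B_\lambda$ so that $(V,S)\to(V_0,S_0)$ in $C^1\times C$. As functions of $\tau\in[0,T]$, we then have $\CC_1\to\CC_0$ and $\beta\to0$ uniformly.

Let $R=\exp(J\int_0^\tau\beta)$. Formula \eqref{H1} is equivariant under rotations about $e_1$. Hence $(v,Q)$ solves \eqref{red2} if and only if $(R^Tv,R^TQR)$ solves \eqref{red} with $\CC=R^T\CC_1R+\beta J$. Here $\CC\to\CC_0$ and $R\to I$ uniformly. We conclude by Lemma \ref{stab}, comparing with the solution from Proposition \ref{escape}.
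\end{proof}

\subsection{Proof of Proposition \ref{approx}}

Fix $U$, $T_1$ and $(v,Q)$ from Lemma \ref{realize}. Let $p\mathbb Z^3$ be a lattice of periods of $U$. Let $\delta>0$ be small, and put
\[
\ell=\delta^{-2},\qquad N=\delta^{-8}.
\]
All constants below are independent of $\delta$. We use the slow variable $y=x/\ell$.

\step1 The background.

\smallskip
Let $\zeta_N(y)$ be a cut-off function equal to $1$ on the cube $\mathcal C=[-N,N]^3$ and to $0$ outside $[-N-1,N+1]^3$, with derivatives bounded independently of $N$. Put $U_N=\lambda^{-1}\curl(\zeta_NU)$. This field is divergence-free, has compact support, and equals $U$ on $\mathcal C$. Let $\Phi_t$ be its flow, and let $Q^b(y,t)$ solve
\[
\p_tQ^b+U_N\cdot\nabla Q^b+[Q^b,\omega(U_N)]=0,\qquad Q^b(\cdot,0)=Q_* .
\]
On $[0,T_1]$, the $y$-derivatives of $U_N$, $\Phi_t^{\pm1}$ and $Q^b$ are bounded independently of $N$.

\step2 The wave packets.

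\smallskip
For each $y_n\in p\mathbb Z^3\cap[-N/2,N/2]^3$, consider the moving region $\Phi_t(B_\delta(y_n))$, which we call a packet. For small $\delta$ the packets are disjoint and stay in $\mathcal C$. By periodicity, the center $\Phi_t(y_n)$ equals $y_n+X(t)e_1$. The total volume of the packets in the variable $x$ is independent of $t$. We denote it by $\mathcal V$, so that
\[
\mathcal V\ge c\,\delta^3N^3\ell^3 .
\]
Let $\chi_\delta\in C_c^\infty(B_\delta(0))$ satisfy $0\le\chi_\delta\le1$, $\chi_\delta=1$ on $B_{\delta-\delta^2}(0)$, and $|\nabla^j\chi_\delta|\le C_j\delta^{-2j}$. At the point $x=\ell\,\Phi_t(y_n+\alpha)$, $|\alpha|<\delta$, define
\[
\chi(x,t)=\chi_\delta(\alpha),\qquad \Theta(x,t)=\ell\,k(0)\,\alpha_1 .
\]
Put $\chi=0$ outside the packets.

Let $D=\p_t+\ell\,U_N(x/\ell)\cdot\nabla_x$. Then
\begin{equation}\label{transport}
D\chi=D\Theta=0,\qquad D\nabla\Theta=-(\nabla U_N)^T\nabla\Theta .
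\end{equation}
Here and below, $U_N$ and its $y$-derivatives are evaluated at $x/\ell$. Since $\ell=\delta^{-2}$, all $x$-derivatives of $\chi$ are bounded. The derivatives of $\Theta$ of order at least two are $O(1/\ell)$. At the center of a packet, \eqref{transport} and \eqref{axis} give $\nabla\Theta=k(t)e_1$. Hence, throughout the packets,
\begin{equation}\label{frozen}
\nabla\Theta=k(t)e_1+O(\delta),\qquad \nabla U_N=\mathbb A(t)+O(\delta).
\end{equation}

Let $\psi$ be the primitive of $v$ in $\theta$ with mean zero, and let $\Psi=\psi\times e_1$. Then $e_1\times\Psi_\theta=v$. We define
\begin{align*}
\bu&=\ell\,U_N+\tilde u,\qquad \tilde u=\curl_x\big(\chi\,\Psi(\Theta,\tau(t))\big),\\
\bQ&=(1-\chi)\,Q^b+\chi\,Q(\Theta,\tau(t)),\\
\bar P&=-\tfrac12\ell^2\zeta_N|U|^2+\chi\,k^2\pi(\Theta,\tau(t)).
\end{align*}
Clearly $\nabla\cdot\bu=0$, $\bQ(\cdot,0)\equiv Q_*$, and the triple equals $(0,Q_*,0)$ outside a compact set. By \eqref{transport},
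\begin{align}
\p_t\bu+\bu\cdot\nabla\bu&=\ell\,U_N\cdot\nabla U_N+D\tilde u+(\nabla U_N)\tilde u+\tilde u\cdot\nabla\tilde u,\label{Du}\\
\p_t\bQ+\bu\cdot\nabla\bQ&=\chi k^2Q_\tau-(1-\chi)[Q^b,\omega(U_N)]+\tilde u\cdot\nabla\bQ .\label{DQ}
\end{align}
Except for the first term on the right of \eqref{Du}, all terms on the right-hand sides are bounded together with their $x$-derivatives. So are $\nabla\bu$ and $\bQ$. In particular $\NN(\bu,\bQ)\le B$, with $B$ independent of $\delta$.

\step3 The residuals.

\smallskip
For $y\in\mathcal C$, the large term $\ell\,U\cdot\nabla U$ in \eqref{Du} is cancelled exactly by the gradient of the first term of $\bar P$. The residuals vanish for $y\notin[-N-1,N+1]^3$. The rest of space is divided into four regions.

(a) \emph{The cores of the packets}, $|\alpha|<\delta-\delta^2$. Here $\chi=1$ and $\tilde u=\nabla\Theta\times\Psi_\theta$. Up to terms $O(1/\ell)$, the residuals are smooth functions of $(\Theta,t,\nabla\Theta,\nabla U)$, periodic in $\Theta$. When $\nabla\Theta=ke_1$ and $\nabla U=\mathbb A$, they reduce to the residuals of \eqref{wave} in \eqref{kelvin}, which are zero. By \eqref{frozen}, $|f|+|g|\le C\delta$.

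(b) \emph{The remaining parts of the packets.} They have volume at most $3\delta\mathcal V$, and there $|f|+|g|\le C$.

(c) \emph{The rest of $\ell\mathcal C$.} It has volume at most $CN^3\ell^3$. By the equation for $Q^b$, only the viscous and elastic terms of the slowly varying background remain, so $|f|+|g|\le C/\ell$.

(d) \emph{The shell where $\zeta_N$ varies.} It has volume at most $CN^2\ell^3$, and there $|f|+|g|\le C\ell$.

\smallskip
Adding these contributions, we obtain for every $t\in[0,T_1]$
\[
\int_{\R^3}\big(|f|^2+|g|^2\big)dx\le C\mathcal V\big(\delta^2+\delta+\delta^{-3}\ell^{-2}+\delta^{-3}\ell^2N^{-1}\big)\le C\delta\,\mathcal V .
\]

\step4 The distance from $K$.

\smallskip
By Lemma \ref{realize}, $\dist(Q(\theta,T),K)$ is bounded below by a positive constant on some interval of $\theta$. In the core of a packet, $\bQ(x,T_1)=Q(\ell k(0)\alpha_1,T)$. Since $\ell\delta\to\infty$ as $\delta\to0$, the phase lies in that interval, modulo $2\pi$, for a fixed fraction of the labels $\alpha$. The flow $\Phi_t$ preserves volume, so
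\[
\int_{\R^3}\dist\big(\bQ(x,T_1),K\big)^2dx\ge c\,\mathcal V .
\]
Thus \eqref{margin} holds when $\delta$ is small enough. \qed

\section{Proof of the Main Results}

\subsection{Proof of Theorem \ref{main}}

Fix $K$ and $T$. Weak solutions satisfy $Q\in C([0,T];L^2)$. So if $Q_0$ is not $K$-valued, there is nothing to prove. Otherwise choose $x_0$ with $Q_*:=Q_0(x_0)\in K\setminus\{0\}$.

Let $T_1$ and $B$ be given by Proposition \ref{approx}. Let $C_*$ be the value of $Ce^{CT_1}$ in Proposition \ref{relative} for the set $K$, the bound $B+1$, and all the potentials $\eps^2F$ with $0<\eps\le1$. Apply Proposition \ref{approx} with $\varrho=1/(4C_*)$, and put
\[
m_*=\int_{\R^3}\dist\big(\bQ(x,T_1),K\big)^2dx>0 .
\]

Let $u^\flat$ be any smooth divergence-free field on $\T$. For small $\eps$, define on the box $\eps^{-1}\T$
\[
\bu^\eps=\eps u^\flat(x_0+\eps x)+\bu(x,t),\qquad \bQ^\eps=Q_0(x_0+\eps x)+\bQ(x,t)-Q_* .
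\]
We keep the pressure $\bar P$, and compute the residuals $f^\eps,g^\eps$ with the potential $\eps^2F$.

On the fixed compact set where $(\bu,\bQ-Q_*,\bar P)$ is supported, $(\bu^\eps,\bQ^\eps)$ converges to $(\bu,\bQ)$ with all derivatives. Outside this set, $f^\eps=O(\eps^3)$ and $g^\eps=O(\eps^2)$, while the volume of the box is $\eps^{-3}$. Hence, for all small $\eps$, we have $\eps^2T_1<T$, $\NN(\bu^\eps,\bQ^\eps)\le B+1$, and
\begin{equation}\label{final}
\int_0^{T_1}\big(\|f^\eps\|^2+\|g^\eps\|^2\big)dt\le\frac{m_*}{3C_*},\qquad \big\|\dist\big(\bQ^\eps(T_1),K\big)\big\|^2\ge\frac{2m_*}3 .
\end{equation}

In the original variables, the initial value of $(\bu^\eps,\bQ^\eps)$ is $(u_0^\eps,Q_0)$, where
\[
u_0^\eps=u^\flat+\eps^{-1}\bu\Big(\frac{\cdot-x_0}\eps,0\Big),\qquad \|u^\eps_0-u^\flat\|_{H^s}\le C\eps^{\frac12-s}.
\]
Suppose that $(u,Q)$ is a $K$-valued weak solution on $[0,T]$ with data $(u_0,Q_0)$. Rescale it by \eqref{scaling}, and apply Proposition \ref{relative}. We have $q(0)=0$ and $\|w(0)\|^2=\eps^{-1}\|u_0-u_0^\eps\|_{L^2(\T)}^2$. Since $q$ is continuous in time with values in $L^2$, and $|q|\ge\dist(\bQ^\eps,K)$, it follows from \eqref{final} that
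\[
\frac{2m_*}3\le\|q(T_1)\|^2\le C_*\eps^{-1}\|u_0-u^\eps_0\|_{L^2(\T)}^2+\frac{m_*}3 .
\]
Consequently there is no such solution when $u_0$ lies in a small $L^2$-ball around $u_0^\eps$.

The intersection of this ball with $H^s_\sigma$ is open in $H^s_\sigma$. Moreover $u_0^\eps\to u^\flat$ in $H^s$, and the smooth fields $u^\flat$ are dense. This proves (1); the small smooth velocities are obtained from $u^\flat=0$.

For (2), choose compact sets $K_1\subset K_2\subset\dots$ such that every compact subset of $\PP$ lies in one of them. Then intersect the open dense sets given by (1) for $K=K_j$ and $T=1/j$. \qed

\medskip
\noindent\emph{Proof of Corollary \ref{cor}.} If $L_4=0$, then $\PP=\So$, so every bounded weak solution is uniformly parabolic. This gives (1).

The singular potential is smooth on the open set $\mathcal D$ of tensors whose eigenvalues exceed $-\frac13$. If $K\subset\mathcal D$ is compact, a $K$-valued solution is also a solution for any smooth potential on $\So$ that agrees with $F$ near $K$. We apply Theorem \ref{main}(1) to an exhaustion of $\mathcal D$, and intersect as above. \qed

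\subsection{Proof of Theorem \ref{positive}}

When $L_{23}=0$, we have $\kappa=L_1$ and
\[
H=2\p_k\big((L_1\delta_{kl}+L_4Q_{kl})\p_lQ\big)-L_4\big(\p_iQ:\p_jQ\big)_{ij}^\circ-F'(Q).
\]
We take $c_0$ so small that $2L_1I+3L_4Q\ge L_1I$ whenever $|Q|^2\le2\eta$.

\step1 Approximation and the maximum principle.

\smallskip
Project \eqref{NS} and $u_0$ onto the divergence-free Fourier modes of frequency at most $n$. Keep \eqref{Qeq} unchanged, and mollify $Q_0$, which preserves the bound $|Q_0|^2\le\eta$. By \eqref{Hdef} and Lemma \ref{basic}(1), the resulting ordinary differential equations involve $Q$ only through integrals of polynomials in $\nabla Q$ with smooth $Q$-dependent coefficients. A contraction argument based on Schauder estimates gives a local smooth solution $(u,Q)$. It satisfies \eqref{EI} with equality.

The function $e=|Q|^2$ solves
\begin{align*}
&\p_te+u\cdot\nabla e-2\p_k\big((L_1\delta_{kl}+L_4Q_{kl})\p_le\big)\\
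&\qquad=-2(2L_1\delta_{kl}+3L_4Q_{kl})\,\p_kQ:\p_lQ-2F'(Q):Q .
\end{align*}
By \eqref{bulkcond}, the right-hand side is at most $C(e-\eta)$ where $\eta\le e\le2\eta$. The maximum principle and a continuity argument give $|Q|^2\le\eta$.

\step2 Estimates.

\smallskip
We use the Gagliardo--Nirenberg inequalities
\[
\|\nabla Q\|_{L^4}^2\le C\|Q\|_{L^\infty}\|\Delta Q\|,\qquad \|\nabla Q\|_{L^6}\|\nabla^2Q\|_{L^3}\le C\|Q\|_{L^\infty}\|\nabla\Delta Q\| .
\]
They show that, for $j=0,1$,
\[
\big\|\nabla^j\big(H+F'(Q)-2L_1\Delta Q\big)\big\|\le C|L_4|\sqrt\eta\,\|\nabla^j\Delta Q\|\le L_1\|\nabla^j\Delta Q\| ,
\]
if $c_0$ is a sufficiently small absolute constant.

Together with the energy identity and \eqref{coercive}, the case $j=0$ bounds
\[
u\ \text{in}\ L^\infty(0,T;L^2)\cap L^2(0,T;H^1),\qquad Q\ \text{in}\ L^\infty(0,T;H^1)\cap L^2(0,T;H^2),
\]
independently of $n$. For fixed $n$, all spatial derivatives of $u$ are then bounded. Testing \eqref{Qeq} with $\Delta^2Q$ and using the case $j=1$, we get
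\[
\frac d{dt}\|\Delta Q\|^2+L_1\|\nabla\Delta Q\|^2\le C_n\big(1+\|\Delta Q\|^2\big).
\]
So $Q$ is bounded in $L^\infty(0,T;H^2)\cap W^{1,\infty}(0,T;L^2)$, and hence in a H\"older norm. As in Lemma \ref{parabolic}(2), the approximate solution is global.

\step3 Passage to the limit.

\smallskip
The equations bound $\p_tu$ in $L^{4/3}(0,T;(H^1_\sigma)')$ and $\p_tQ$ in $L^2(0,T;L^{3/2})$, uniformly in $n$. By the Aubin--Lions lemma, along a subsequence $u$ converges strongly in $L^2(0,T;L^2)$ and $Q$ converges strongly in $L^2(0,T;H^1)$, for every $T$. At the same time $\nabla u$ and $H$ converge weakly in $L^2(0,T;L^2)$.

Since $|Q|\le\sqrt\eta$, these convergences allow us to pass to the limit in \eqref{NS}, \eqref{Qeq} and \eqref{Hdef}. The initial energies converge, the energies converge for a.e.\ $t$, and the dissipation is weakly lower semicontinuous. This gives \eqref{EI} and completes the proof. \qed

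\section{Appendix}

We give the computations behind \eqref{H1} and \eqref{red2}. Here $F=0$.

\begin{lemma}
Let $(v,Q)$ solve \eqref{red2}--\eqref{C1}, with $H$ given by \eqref{H1}, and let $\pi=-2\A(Q)Q_\theta:Q_\theta$. Then the plane wave \eqref{wave} solves \eqref{kelvin} with $\tilde P=k^2\pi(kx_1,\tau)$.
\end{lemma}

\begin{proof}
For a field $\tilde Q=Q(\theta)$ with $\theta=kx_1$, formula \eqref{W} gives
\[
W=k^2\big((L_1+L_4Q_{11})|Q_\theta|^2+L_{23}|Q_\theta e_1|^2\big)=k^2\A(Q)Q_\theta:Q_\theta .
\]
Taking the first variation, we find $H(\tilde Q)=k^2H$, with $H$ as in \eqref{H1}. By \eqref{stress}, $\tilde\sigma^s_{11}=-2W$ and $\tilde\sigma^s_{21}=\tilde\sigma^s_{31}=0$. Therefore
\[
\nabla\cdot\tilde\sigma^s=\nabla(k^2\pi),\qquad \nabla\cdot\tilde\sigma^a=k^3\big([Q,H]e_1\big)_\theta .
\]
The last vector lies in $e_1^\perp$, because $[Q,H]$ is skew-symmetric.

Since $\tilde u\perp e_1$, we have $\tilde u\cdot\nabla\tilde u=0$ and $\tilde u\cdot\nabla\tilde Q=0$. For $k=1$, these formulas show that \eqref{red} with $\CC=0$ is the one dimensional form of \eqref{NS}--\eqref{Qeq}.

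By \eqref{axis}, $(\mathbb Ax)_1=V'x_1$. Also $dk/dt=-V'k$. Hence $D(kx_1)=0$, and
\begin{align*}
D\tilde u+\mathbb A\tilde u&=k^3v_\tau+k\Big(S-\frac32V'I'+\frac\lambda2VJ\Big)v,\\
D\tilde Q&=k^2Q_\tau,\qquad \omega(\tilde u)+\frac12(\mathbb A-\mathbb A^T)=k^2\omega(v)+\frac\lambda2VJ .
\end{align*}
Dividing the two equations in \eqref{kelvin} by $k^3$ and $k^2$, respectively, and using $k=1/V$, we obtain \eqref{red2}--\eqref{C1}.
\end{proof}

\end{document}
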